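\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\d{\delta}
\def\e{\epsilon}
\def\la{\lambda}
\def\lb{\bar{\lambda}}
\def\ad{{\dot{\alpha}}}
\def\bd{{\dot{\beta}}}
\def\del{\partial}
\def\bs{\bar{s}}
\def\Qb{\bar{Q}}
\def\Ub{\bar{U}}
\def\wb{\bar{w}}
\def\F{\mathcal{F}}
\def\E{\mathcal{E}}
\def\P{\mathcal{P}}
\def\half{\tfrac{1}{2}}
\def\Tr{\mathrm{Tr}\,}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\begin{center}
{\LARGE Construction of TYM from Arbitrary N=2 Actions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
The renormalizable N=2 Super Yang-Mills action is known to be exact under an extended BRST operator once the chiral supersymmetry ghost is inverted. We decide the same question for every off-shell supersymmetric local action of N=2 vector multiplets, for any compact gauge group and any number of derivatives. We assume no superspace form, Lorentz invariance or R-invariance. Each action has a unique prepotential, and it is equivariantly exact if and only if this prepotential is at most quadratic. All remaining terms are the variation of an explicit gauge fermion with a simple pole. We also determine all Lorentz invariant actions modulo full superspace integrals, together with the relations among them. Ghost dependent field redefinitions then bring every N=2 action to the form of a Topological Yang-Mills theory.
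\end{abstract}

\section{Introduction}

Witten obtained Topological Yang-Mills (TYM) theory by twisting N=2 Super Yang-Mills (SYM) theory \cite{witten}, and Baulieu and Singer recovered it by gauge fixing a topological symmetry \cite{bs}. \"Ulker later showed that in flat space the twist is a change of variables \cite{u1,u2}. He used the BRST operator extended by constant ghosts for global supersymmetry (SUSY) \cite{mag}, and found that the SYM action is exact if the gauge fermion may have a simple pole in the square of the chiral SUSY ghost. The role of such poles had been noticed in the twisted theory in \cite{fuc}.

These results concern the renormalizable action, whereas an effective action contains terms of every dimension. The twisted form of the terms built from a prepotential is known \cite{mw,lns,mm}, and full superspace integrals are clearly exact. A statement about all actions requires control of all invariants. For N=1 this is provided by Brandt's computation of the extended BRST cohomology \cite{brandt}, but the N=2 computations \cite{mag,tan} rely on power counting. Large families of higher derivative N=2 invariants have been constructed, for instance in \cite{dwkz,ahns}. Argyres, Awad, Braun and Esposito listed the abelian ones with up to four derivatives, assuming that there are no superspace Chern-Simons-like terms \cite{aabe}. The deformations of N=2 superconformal theories are classified in \cite{allm,cdi}. That classification rests on unitarity, which is not available off shell.

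This leaves two questions. Which N=2 actions are exact, and so define the same TYM up to gauge fixing? And what is the complete list of N=2 actions?

We answer the first question in general in Sec.~3, and the second for Lorentz invariant actions in Sec.~4. Secs.~5 and 6 give the resulting topological theory. The method is to let conformal supersymmetry act on actions that are not conformally invariant. Its anticommutator with SUSY is familiar as a contracting homotopy for local operators of unitary theories \cite{kmmr}. Here we apply it to off-shell integrated functionals, and solve directly the sectors in which it degenerates. The results are classical and concern vector multiplets with their standard off-shell transformations.

\section{Extended BRST transformations and conformal supersymmetry}

The off-shell vector multiplet \cite{gsw} consists of a gauge field $A$, scalars $M,N$, spinors $\la^i_\a,\lb^i_\ad$ and an auxiliary field $Y^{ij}=Y^{ji}$, where $i=\pm$ is the $SU(2)_R$ index. They take values in the complexified Lie algebra $\mathfrak g$ of a compact group. The chiral SUSY transformations are\footnote{We work over $\mathbb C$, with $\e_{12}=\e_{\dot1\dot2}=\e^{+-}=\e_{+-}=1$, $v_i=\e_{ij}v^j$, $\del_{\a\ad}x^{\b\bd}=\d_\a^\b\d_\ad^\bd$ and $D=\del+[A,\cdot\,]$. Symmetrizations have weight one. The fields differ from those of \cite{u2} by constant factors, and $Y^{ij}$ corresponds to $\vec D$ there.}
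\be\label{Q}
\begin{gathered}
Q^i_\a N=0,\qquad Q^i_\a M=\la^i_\a,\qquad Q^i_\a A_{\b\bd}=\e_{\a\b}\lb^i_\bd,\qquad Q^i_\a\lb^j_\bd=\e^{ij}D_{\a\bd}N,\\
Q^i_\a\la^j_\b=\e^{ij}\big(f_{\a\b}+\half\e_{\a\b}[N,M]\big)+\e_{\a\b}Y^{ij},\qquad Q^i_\a Y^{jk}=\e^{i(j}E^{k)}_\a,
\end{gathered}
\ee
where
$$
F_{\a\ad,\b\bd}=-\e_{\ad\bd}f_{\a\b}-\e_{\a\b}\bar f_{\ad\bd},\qquad
E^i_\a=D_{\a\dot1}\lb^i_{\dot2}-D_{\a\dot2}\lb^i_{\dot1}+[\la^i_\a,N].
$$
The antichiral transformations $\Qb^i_\ad$ are obtained by the \emph{mirror map}. It exchanges dotted with undotted indices, $M$ with $N$ and $\la^i$ with $\lb^i$, reverses the signs of $x$ and $A$, and fixes $Y$. On covariant fields
\be\label{alg}
\{Q^i_\a,Q^j_\b\}=\e^{ij}\e_{\a\b}[N,\cdot\,],\qquad \{Q^i_\a,\Qb^j_\bd\}=\e^{ij}D_{\a\bd}.
\ee
We write $U^\pm=Q^\pm_1Q^\pm_2$ and $Q^4=U^-U^+$, with mirror images $\Ub^\pm$ and $\Qb^4$.

Let $\xi^\a_i$ be the constant commuting chiral ghost. We regard it as a $2\times2$ matrix and put $\Delta=\det\xi$ and $q=\xi^\a_iQ^i_\a$. On the multiplet, the chiral BRST operator of \cite{u1,u2} and the complete operator of \cite{mag} are
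\be
\bs=s_0+q,\qquad s=\bs+\bar\xi^\ad_i\Qb^i_\ad+\theta^\mu P_\mu .
\ee
Here $s_0$ is the ordinary BRST operator with ghost $c$, and $P_\mu$ generates translations of the fields. One has $\bs c=-\half\{c,c\}+\Delta N$. The ghosts $\xi,\bar\xi$ are invariant and $s\theta$ is bilinear in $\xi$ and $\bar\xi$, so $s$ reduces to $\bs$ at $\bar\xi=\theta=0$.

A \emph{functional} will be the integral over $\mathbb R^4$ of a polynomial in the fields and their derivatives, without field independent term and modulo total derivatives. Its coefficients may be polynomials in $x$. An \emph{N=2 action} is a gauge and translation invariant functional annihilated by all $Q$ and $\Qb$.\footnote{All arguments are homogeneous in the dimension, so they apply term by term to formal series. In the abelian theory the series may be centred at any constant value of the scalars.} We use the following standard facts \cite{bbh}. A functional vanishes if and only if its Euler-Lagrange derivatives do. If it is translation invariant, it has an $x$-independent density. If it is gauge invariant, its Euler-Lagrange derivatives are covariant, and hence polynomials in $F,M,N,\la,\lb,Y$ and their covariant derivatives. If it is gauge and Poincar\'e invariant, then in four dimensions it has an $x$-independent, gauge invariant, Lorentz scalar density.

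Let $t$ be the third component of isospin, equal to $\pm\half$ for an upper index $\pm$. We introduce two weights $w,\wb$, whose mean is the dimension:
\be\label{tab}
\begin{array}{c|cccccccccc}
 &N&\lb^+&Y^{++}&A,\del&\la^+&M&\lb^-&Y^{+-}&\la^-&Y^{--}\\ \hline
w&0&1&2&1&2&2&1&2&2&2\\
\wb&2&2&2&1&1&0&2&2&1&2\\
\half w-t&0&0&0&\half&\half&1&1&1&\tfrac32&2
\end{array}
\ee
Both weights of $x$ are $-1$, so the weights of a functional are those of its density minus four. The operators $Q$ and $\Qb$ have $(w,\wb)=(0,1)$ and $(1,0)$. Hence the homogeneous parts of an N=2 action are again N=2 actions.

The multiplet also carries the N=2 superconformal algebra off shell \cite{fvp}. On any polynomial in the fields, the chiral conformal supersymmetry acts as
\be\label{S}
S^\a_i=x^{\a\ad}\Qb_{i\ad}+\sigma^\a_i .
\ee
The odd derivation $\sigma$ is defined by $\sigma^\a_i\la^j_\b=\d^\a_\b\d^j_iM$, by vanishing on the other undifferentiated fields, and by $[\sigma^\a_i,\del_{\b\bd}]=\d^\a_\b\Qb_{i\bd}$. Thus $S$ commutes with $\del$ and with gauge transformations, and has weights $(0,-1)$. On gauge invariant functionals
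\begin{gather}
\{Q^j_\b,S^\a_i\}=\d^j_iL^\a_\b-\d^\a_\b R^j_i+\half\d^\a_\b\d^j_i\,w,\label{QS}\\
\{S,S\}=\{S,\Qb\}=0,\qquad [P_{\b\bd},S^\a_i]=-\d^\a_\b\Qb_{i\bd}.\label{PS}
\end{gather}
The traceless Lorentz and isospin generators are normalized by $L^\a_\b v_\g=\d^\a_\g v_\b-\half\d^\a_\b v_\g$ and $R^j_iv^k=\d^k_iv^j-\half\d^j_iv^k$, so that $t=R^+_+$. These relations can be checked on each field, up to a gauge transformation, from (\ref{Q}), (\ref{alg}) and
$$
\sigma^\a_if_{\b\g}=\d^\a_\b\la_{i\g}+\d^\a_\g\la_{i\b},\qquad \sigma^\a_iE^j_\b=2\d^\a_\b Y_i{}^j,\qquad \sigma\bar f=\sigma\Qb Y=0.
$$
Setting $x=0$ shows that (\ref{QS}) also holds, with $\sigma$ in place of $S$, on $x$-independent gauge invariant polynomials. There $w$ is the weight of the polynomial.

Finally, by (\ref{tab}) every monomial has $\half w-t\ge0$. Equality singles out the algebra $\P$ of polynomials in the undifferentiated fields $N,\lb^+,Y^{++}$. It is annihilated by $Q^+$, while
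\be
\Qb^+_\ad N=\lb^+_\ad,\qquad \Qb^+_\ad\lb^+_\bd=\e_{\ad\bd}Y^{++},\qquad \Qb^+_\ad Y^{++}=0 .
\ee
Define odd derivations of $\P$ by $\rho^\ad N=0$, $\rho^\ad\lb^+_\bd=\d^\ad_\bd N$, $\rho^{\dot1}Y^{++}=\lb^+_{\dot2}$ and $\rho^{\dot2}Y^{++}=-\lb^+_{\dot1}$. On polynomials of degree $n$ they obey $\{\Qb^+_\bd,\rho^\ad\}=n\d^\ad_\bd$. Therefore, for $z\in\P$ of degree $n>0$,
\be\label{free}
\Qb^+_\ad z=0\quad\Longrightarrow\quad z=\Ub^+g,\qquad g=n^{-2}\rho^{\dot2}\rho^{\dot1}z\in\P ,
\ee
and $g$ has the same gauge and Lorentz properties as $z$.

\section{The general N=2 action as an exact term}

Let $\Delta\ne0$ and put $K=(\xi^{-1})^i_\a S^\a_i$. Since $L$ and $R$ are traceless, (\ref{QS}) gives
\be\label{hom}
\{q,K\}=w .
\ee
Write an N=2 action as $I=\sum_wI_w$. By (\ref{PS}), $KI_w$ is annihilated by $\Qb$ and by $P$. It is thus translation invariant, although $K$ contains $x$, and
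\be\label{wne0}
I_w=\bs\,\frac{KI_w}{w}=s\,\frac{KI_w}{w}\qquad(w\neq0).
\ee

It remains to find the actions with $w=0$. The same argument gives those with $w<0$, which we need later. Two families are known. The Fayet-Iliopoulos (FI) terms $\int\zeta_{ij}(Y^{ij})$, where the linear forms $\zeta_{ij}$ vanish on $[\mathfrak g,\mathfrak g]$, have $w=\wb=-2$. The prepotential terms
\be\label{IF}
\begin{split}
I_\F=\Qb^4\!\int\F(N)=\int\F_{ab}(N)\big(&Y^{a++}Y^{b--}-Y^{a+-}Y^{b+-}\\
&-\bar f^a_{\dot1\dot1}\bar f^b_{\dot2\dot2}+\bar f^a_{\dot1\dot2}\bar f^b_{\dot1\dot2}\big)+\dots
\end{split}
\ee
have $w=0$. Here $\F$ is an invariant polynomial without constant or linear term, subscripts on $\F$ denote derivatives, and each omitted term contains $M$ or a fermion. We show in three steps that
\begin{quote}
\emph{every N=2 action with $w<0$ is an FI term, and every N=2 action with $w=0$ equals $I_\F$ for a unique $\F$.}
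\end{quote}

First, an action is determined by $\d I/\d Y$. Suppose that $\d I/\d Y=0$. In (\ref{Q}) the field $Y$ occurs only in $Q\la$, so varying $QI=0$ with respect to $Y$ gives $\d I/\d\la=0$. The mirror argument gives $\d I/\d\lb=0$. Varying $QI=0$ and $\Qb I=0$ with respect to the fermions then shows that the derivatives with respect to $M,N,A$ vanish. Hence $I=0$.

Second, consider $\E=\d I/\d Y^{--}$, a covariant polynomial of weight $w+2\le2$. The field $Y^{--}$ does not occur in the $Q^+$ or $\Qb^+$ variation of any field. Shifts of $Y^{--}$ therefore commute with these operators, and
\be\label{an}
Q^+_\a\E=\Qb^+_\ad\E=0 .
\ee
We claim that the components of $\E$ lie in $\P$. If not, take a part of $\E$ with definite $\half w-t>0$. Its terms of lowest degree in the fields are invariant under linearized gauge transformations and solve the linearization of (\ref{an}). So it suffices to prove the claim for abelian $\mathfrak g$.

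In that case the gauge invariant polynomials are freely generated by linear expressions. Those of weight at most two are
$$
N\quad(w=0),\qquad \lb^\pm,\ \del N\quad(w=1),\qquad M,\ \la^\pm,\ Y^{ij},\ f,\ \bar f,\ \del\lb^\pm,\ \del\del N\quad(w=2).
$$
Generators of weight three enter $\Qb^+\E$ only by variation of those of weight two. Among the latter, $\E$ can therefore contain only combinations annihilated by both $\Qb^+_\ad$. The irreducible pieces of weight two are distinguished by their Lorentz spin, $\wb$ and $t$, so they can be tested one at a time. The variation of $\la^-$ is $-\del M$. Those of $Y^{+-},Y^{--},f,\bar f$ are nonzero projections of $\del\la$. The variations $\del\lb^\pm_\bd\mapsto\e_{\ad\bd}\del Y^{+\pm}+\dots$ and $\del\del N\mapsto\del\del\lb^+_\ad$ have no kernel. Only $M,\la^+,Y^{++}$ remain, so
$$
\E=k_1(N)M+k_2^\b(N)\la^+_\b+k_3(N)Y^{++}+k_4(N,\lb^\pm,\del N),
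$$
with colour indices suppressed. In $\Qb^+\E$, the generators $\bar f$ and $\del\lb^+$ arise only from the dependence of $k_4$ on $\lb^-$ and on $\del N$, respectively. Hence $k_4$ depends on neither. Finally, $Q^+_\a\E=k_1\la^+_\a+k_2^\b\e_{\a\b}Y^{++}=0$ gives $k_1=k_2=0$, which proves the claim.

Third, we apply (\ref{free}). Since $\Ub^+$ has weight two, $\E$ is constant if $w<0$. This holds for every isospin rotation of $I$ too. So $\d I/\d Y$ is a gauge invariant constant, and by the first step $I$ is an FI term. If $w=0$, we get
\be\label{Eform}
\E_a=\Ub^+g_a(N)=\tau_{ab}\,Y^{b++}+\del_c\tau_{ab}\,\lb^{c+}_{\dot1}\lb^{b+}_{\dot2},\qquad \tau_{ab}=\del_bg_a .
\ee
After a rotation, this says that the derivative of $I$ in the direction $\d Y^{a\,ij}\propto v^iv^j$ depends on $Y$ through $\tau_{ab}(N;v)\,v_kv_lY^{b\,kl}$. That derivative is quadratic in $v$. Thus $\tau v_+^2$ and $\tau v_-^2$ are both quadratic polynomials in $v$, and $\tau$ cannot depend on $v$. The two ways of computing $\d^2I/\d Y^{a--}\d Y^{b++}$ now give $\tau_{ab}=\tau_{ba}$. Hence $\tau_{ab}=\F_{ab}$ for a unique $\F$ without constant or linear term, and $\F$ is invariant because $\tau$ is covariant. By (\ref{IF}), the action $I-I_\F$ has $\tau=0$. By (\ref{Eform}) and its rotations it is independent of $Y$, so it vanishes. This completes the three steps.

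We call the polynomial $\F$ with $I_0=I_\F$ the \emph{prepotential of $I$}, and write $\F=\F_2+\F'$ with $\F_2$ its quadratic part. The mirror image of $I_{\F_2}$ also has $w=0$, and it has the same $\tau$. Therefore
\be\label{YM}
I_{\F_2}=Q^4\!\int\F_2(M).
\ee
Let $T^\a_i$ be the signed product of three supercharges with $Q^j_\b T^\a_i=\d^\a_\b\d^j_iQ^4$, so that $q\,(\xi^{-1})^i_\a T^\a_i=2Q^4$. The functional $T^\a_i\int\F_2(M)$ is annihilated by $\Qb$ and $P$. Together with (\ref{wne0}), this gives for every N=2 action
\begin{gather}
I=I_{\F'}+\bs\Psi=I_{\F'}+s\Psi,\label{main}\\
\Psi=(\xi^{-1})^i_\a\Big(\half\,T^\a_i\!\int\F_2(M)+\sum_{w\ne0}\frac1w\,S^\a_iI_w\Big).\label{Psi}
\end{gather}
The matrix $\xi^{-1}$ is linear in $\xi$ divided by $\Delta$. So the simple pole found in \cite{u1,u2} for the SYM action, which corresponds to the first term of (\ref{Psi}), suffices at every order in derivatives.

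The term $I_{\F'}$ cannot be removed. Suppose that $I_{\F'}=\bs\Psi'$ at some value of $\xi$, where $\Psi'$ is translation invariant and independent of $c$. The terms linear in $c$ show that $\Psi'$ is gauge invariant. Restrict the fields to a Cartan subalgebra. Then $N$ occurs in (\ref{Q}) only through $Q\lb\propto\del N$, and
\be\label{obs}
\frac{\d I_{\F'}}{\d N^a}=q\,\frac{\d\Psi'}{\d N^a}+\del_\mu j^\mu_a ,
\ee
where $j$ is linear in $\d\Psi'/\d\lb$. Both $j$ and $\d\Psi'/\d N$ are $x$-independent gauge invariant polynomials. Now take $N$ and $\bar f$ constant, and set $f=M=\la=\lb=Y=0$. On this configuration the $q$-variation and the derivatives of every gauge invariant generator vanish, and so does the right side of (\ref{obs}). By (\ref{IF}) the left side is
$$
-\F'_{abc}(N)\big(\bar f^b_{\dot1\dot1}\bar f^c_{\dot2\dot2}-\bar f^b_{\dot1\dot2}\bar f^c_{\dot1\dot2}\big).
$$
Since $N$ and $\bar f$ are arbitrary, $\F'$ vanishes on the Cartan subalgebra. Being invariant, it vanishes identically. An equation $I_{\F'}=s\Psi'$, with $\Psi'$ polynomial in $\bar\xi$ and $\theta$, reduces to this case at $\bar\xi=\theta=0$. We have proved the following.
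\begin{quote}
\emph{For $\Delta\neq0$, an N=2 action is the $\bs$-variation, or the $s$-variation, of a translation invariant gauge fermion independent of $c$ if and only if its prepotential is at most quadratic. The gauge fermion can then be taken to be (\ref{Psi}).}
\end{quote}

\section{N=2 actions as superspace integrals}

The same operators determine all Lorentz invariant actions. A \emph{D-term} is a full superspace integral $Q^4\Qb^4\int H$, with $H$ an $x$-independent gauge invariant scalar polynomial. Besides D-terms, FI terms and prepotential terms, there are the integrals over three quarters of superspace
\be\label{Ig}
I_g=U^-\Qb^4\!\int g(N,\lb^+).
\ee
Here $g$ is gauge and Lorentz invariant and has degree $2t+2$ in $\lb^+$, with $t=0,1,2,\dots$ Since $Q^+g=0$, this is an N=2 action and a highest weight vector of isospin $t$. Couplings of this kind appear in \cite{aabe,ahns,cdi}.

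Let $J\subset\P$ be the ideal generated by the components of
\be\label{J}
Y^{++}=U^+M,\qquad[\lb^+_\ad,N]=U^+\lb^-_\ad,\qquad\{\lb^+_\ad,\lb^+_\bd\}=U^+F_{1\ad,2\bd},
\ee
where the equalities follow from (\ref{Q}). The gauge invariant part of $\P/J$ is the classical N=1 chiral ring of one adjoint field without superpotential \cite{cdsw}. We shall prove the following.
\begin{quote}
\emph{Every Lorentz invariant N=2 action is a linear combination of a D-term, an FI term, terms $I_\F$, isospin rotations of terms $I_g$, and mirror images of these. The term $I_g$ is a D-term if and only if $\Ub^+g\in J$. Modulo D-terms, this condition, its rotations and mirror images, and (\ref{YM}) give all linear relations.}
\end{quote}

We need two $sl(2|1)$ identities, of the kind familiar from typical representations \cite{kac}. Let odd doublets $a_\a,b^\a$ satisfy
$$
\{a,a\}=\{b,b\}=0,\qquad e^\a_\b:=\{a_\b,b^\a\}=L^\a_\b+\d^\a_\b h,
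$$
with $[h,a]=-\half a$ and $[h,b]=\half b$. Let $X$ be a singlet of $L$ and an eigenvector of $h$, whose eigenvalue we also call $h$. If $aX=0$, then $[e^2_2,b^1]=b^1$ gives $a_2b^2b^1X=(h+1)b^1X$, and so
\be\label{id1}
a_1a_2b^2b^1X=h(h+1)X\qquad\text{if }aX=0.
\ee
Without that assumption, $[e^1_1,a_2]=-a_2$ gives $b^1a_1a_2X=(h-1)a_2X+a_1a_2b^1X$. Using $[e^2_1,a_2]=a_1$ we obtain
\be\label{id2}
b^2b^1a_1a_2X=h(h-1)X-(h-1)a_2b^2X+(a_2e^2_1+a_1-a_1b^2a_2)\,b^1X .
\ee
Every term after the first begins with an $a$ and ends with $bX$. By (\ref{QS}) we may take $(a,b)=(Q^\pm,S_\pm)$ with $h=\half w\mp t$, or their mirror images. We put $V_\pm=S^2_\pm S^1_\pm$.

Sec.~3 and its mirror image cover the actions with $w\le0$ or $\wb\le0$. So let $I$ be Lorentz invariant, with $w,\wb>0$, and a highest weight vector of isospin $t$. Put
$$
X=V_-I,\qquad Z=\bar V_-X,\qquad m=\half w-t-1,\qquad \bar m=\half\wb-t-1 .
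$$
By (\ref{PS}), $X$ is annihilated by $\Qb$ and $P$. The anticommutator $\{Q^+,S_-\}$ is proportional to the raising operator $R^+_-$, which annihilates $I$ and commutes with $S_-$. Hence $Q^+X=0$, and $X$ is a highest weight vector of isospin $t+1$ with weights $(w,\wb-2)$. In the same way $\Qb^+Z=0$, and $Z$ has isospin $t+2$ and weights $(w-2,\wb-2)$. Moreover $[P,\bar S_-]$ is proportional to $Q^+$, which anticommutes with $\bar S_-$, so $PZ=0$.

We now apply (\ref{id1}) to $I$ with $h=\half w+t$, and its mirror image to $X$ with $h=\half\wb+t$. Both numbers are positive, so with nonzero constants of proportionality
\be\label{IXZ}
I\propto U^-X\propto U^-\Ub^-Z,\qquad Z=\int z .
\ee
The density $z$ can be chosen to be an $x$-independent gauge invariant scalar. Its value of $\half w-t$ is $m$, so $m\ge0$ by (\ref{tab}). By mirror symmetry $\bar m\ge0$.

Suppose that $m,\bar m>0$. Then (\ref{id1}) for $(Q^+,S_+)$ gives $U^+V_+X=m(m+1)X$, and hence $I\propto Q^4V_+V_-I$. The mirror statement is $I\propto\Qb^4\bar V_+\bar V_-I$. Since $\bar V_+\bar V_-I$ is Poincar\'e invariant, we have $I=\Qb^4\int H'$ with $H'$ gauge invariant and independent of $x$. A product of five $\Qb$'s vanishes on gauge invariant functionals, so (\ref{S}) gives $S\,\Qb^4\int H'=\Qb^4\int\sigma H'$. Applying this four times,
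\be
I\propto Q^4\Qb^4\!\int\sigma^2_+\sigma^1_+\sigma^2_-\sigma^1_-H' ,
\ee
which is a D-term.

Suppose instead that $m=0$; the case $\bar m=0$ is its mirror image. Then $z\in\P$. The polynomial $\Qb^+z$ contains no derivatives and has zero integral, so it vanishes. By (\ref{free}) and (\ref{IXZ}), $I=U^-\Qb^4\int g$ for an invariant $g\in\P$. An invariant element of $J$ is a contraction of the generators (\ref{J}) with coefficients in $\P$, which can be made covariant by averaging over the group. Since $Q^+\P=0$, such an element equals $U^+H$ with $H$ invariant, and contributes a D-term. We may therefore set $Y^{++}=0$ in $g$, which leaves (\ref{Ig}). This proves that the list is complete.

Next we decide when $I_g$ is a D-term. If $g$ has degree $n$ in $N$, the weights of $I_g$ are
\be\label{wg}
(w,\wb)=(2t+2,\ 2n+4t+2).
\ee
Suppose first that $\Ub^+g\in J$. On polynomials in $N,\lb^+$ take
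$$
a_\ad=\lb^+_\ad\cdot\frac{\del}{\del N},\qquad b^\ad=N\cdot\frac{\del}{\del\lb^+_\ad}.
$$
They obey the $sl(2|1)$ relations with dotted indices, and $h=n+t+1$ on $g$. They preserve $J$ modulo $Y^{++}$, and $a=\Qb^+$ modulo $Y^{++}$. If $h>1$, then (\ref{id2}) shows that $g=\Qb^+_\ad u^\ad$ modulo $J$, with $u$ gauge invariant. If $h=1$, then $g=g_{ab}\lb^{a+}_{\dot1}\lb^{b+}_{\dot2}$ with $g_{ab}$ constant and symmetric. This equals $\Ub^+(\half g_{ab}N^aN^b)$ modulo $J$, so the same conclusion holds. The part $\Qb^+u$ drops out of (\ref{Ig}), and the part in $J$ gives a D-term.

Conversely, let $I_g=Q^4\Qb^4\int H$. We may assume that $H$ has $w=2t+2$ and isospin component $t$. Then
$$
z'=\Ub^+g-U^+\Ub^+H
$$
lies in $\P$ by (\ref{tab}). It satisfies $\Qb^+z'=0$ and $U^-\Ub^-\int z'=0$. Since $\Qb_-=-\Qb^+$, equation (\ref{S}) and its mirror image show that $S_-$ and $\bar S_-$ annihilate $\int z'$. Applying (\ref{id2}) to $\Ub^-\int z'$, for which $h=2t+2>1$, gives $\Ub^-\int z'=0$. Applying its mirror image to $\int z'$, for which $h=\half\wb+t+1>1$, gives $\int z'=0$. Hence $z'=0$, and $\Ub^+g$ is the $Q^+_1$-variation of a gauge invariant polynomial.

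Evaluate this equality on constant $N,\lb^+$, with all other fields zero. For $\phi\in\{F,M,N,\la,\lb,Y\}$, the variation $Q^+D^k\phi$ then vanishes unless $k=1$. For $k=1$ it is a multiple of $[\lb^+,\phi\}$, which is zero or lies in $J$. By the Leibniz rule, $\Ub^+g\in J$.

There are no further relations, because the families are separated by their weights and isospin. A nonzero D-term has $w,\wb>0$, since a density of weight $w=0$ depends only on $N$ and is annihilated by $Q$. The FI terms have weights $(-2,-2)$. A prepotential of degree $n$ has weights $(0,2n-4)$, which agree with those of a mirror prepotential only in the case (\ref{YM}). At equal isospin, the weights (\ref{wg}) agree with those of a mirror term only for $n=t=0$, and then $I_g$ is a D-term. This completes the proof.

In particular, apart from FI terms every Lorentz invariant action is a sum of chiral and antichiral integrals of gauge invariant densities. For (\ref{Ig}) the density is $U^-g$, which is annihilated by all $Q$. So for vector multiplets the assumption made in \cite{aabe} holds at every order in derivatives.\footnote{This statement concerns polynomials and formal series. It does not exclude the obstructions of \cite{aabe2}, which are global on the Coulomb branch.} For abelian $\mathfrak g$ and $t=0$, the terms $I_g$ are the holomorphic four-derivative terms of \cite{aabe}, and $\Ub^+g$ modulo $J$ is the linearized Riemann tensor of $g_{ab}(N)$. Beyond four derivatives, every Lorentz and $SU(2)_R$ invariant abelian action is a D-term.

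For $U(1)$ and $SU(2)$, the product of two components of $\lb^+$ with the same spinor index lies in $J$. Since $\Ub^+g$ is at least quartic in $\lb^+$ modulo $Y^{++}$, all $I_g$ are D-terms for these groups. For rank $r\ge2$, the choice $g=\Tr N^2\,(\Tr\lb^+_{\dot1}\lb^+_{\dot2})^{t+1}$ gives $\Ub^+g=2(\Tr\lb^+_{\dot1}\lb^+_{\dot2})^{t+2}$ modulo $J$. For $t\le r-2$ this is nonzero on a Cartan subalgebra, so $I_g$ is not a D-term.

We can now also treat nonzero ghosts with $\Delta=0$, which describe the holomorphic twist. After a rotation, $q=Q^+_1$. A Lorentz invariant action with $w>0$ contains only isospins $t\le\half w-1$, so $\{Q^+_1,S^1_+\}=\half w-t$ is invertible on it and the action is exact. The action (\ref{YM}) is exact too, and the argument based on (\ref{obs}) did not use $\Delta\ne0$. Thus, for Lorentz invariant actions without FI terms, the criterion for $\bs$-exactness holds at every $\xi\ne0$. On the other hand, a nonzero FI term $\int\zeta(Y^{--})$ is not $Q^+_1$-exact, since $Y^{--}$ occurs in the $Q^+$-variation of no field. When $\mathfrak g$ has a centre, the singularity of (\ref{Psi}) along $\Delta=0$ is therefore unavoidable.

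\section{The general TYM action as a variable redefinition}

With $\xi_{i\b}=\xi^\a_i\e_{\a\b}$, the field redefinitions of \cite{u1,u2} read, in our normalization,
\be\label{redef}
\begin{gathered}
\Phi=\Delta N,\qquad \psi_{\a\ad}=\xi_{i\a}\lb^i_\ad,\qquad \bar\Phi=\frac M\Delta,\qquad \eta=\frac{\xi^\a_i\la^i_\a}{\Delta},\\
\chi_{\a\b}=-\frac{\xi_{i(\a}\la^i_{\b)}}{\Delta},\qquad B_{\a\b}=-\frac{\xi_{i\a}\xi_{j\b}Y^{ij}}{\Delta}.
\end{gathered}
\ee
They are invertible for $\Delta\ne0$ and turn $q$ into Witten's scalar supersymmetry,
\be
\begin{gathered}
qA_\mu=\psi_\mu,\qquad q\psi_\mu=-D_\mu\Phi,\qquad q\Phi=0,\\
q\bar\Phi=\eta,\qquad q\eta=[\Phi,\bar\Phi],\qquad q\chi=f+B,\qquad q(f+B)=[\Phi,\chi].
\end{gathered}
\ee
The homotopy becomes $K=x^\mu G_\mu+\kappa$. Here $G_{\a\ad}=(\xi^{-1})^i_\a\Qb_{i\ad}$ is the vector supersymmetry of the twisted theory \cite{fuc}. The operator $\kappa=(\xi^{-1})^i_\a\sigma^\a_i$ sends $\eta$ to $2\bar\Phi$ and annihilates the other undifferentiated fields. On $x$-independent gauge invariant polynomials, $\{q,G_\mu\}=\del_\mu$ and $\{q,\kappa\}=w$.

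Only the prepotential term remains to be rewritten. Its twisted form is known \cite{mw,lns,mm}, and $\kappa$ gives a short derivation. Let $dx^\mu$ anticommute with odd fields and operators, and put $G=dx^\mu G_\mu$ and $\mathbb F=F+\psi_\mu dx^\mu+\Phi$. Then $[q,G]=-d$ on gauge invariant polynomials, and $(D+q)\mathbb F=0$. Hence
$$
\omega=e^G\F(N)-\F(\mathbb F/\Delta)
$$
is annihilated by $d+q$. Its $p$-form part $\omega_p$ has coefficients of weight $p$, and $\omega_0=0$. Define
\be
\nu_0=0,\qquad \nu_p=\frac1p\,\kappa\,(\omega_p-d\nu_{p-1}),\qquad p=1,\dots,4 .
\ee
By induction on $p$, the form $\omega_p-d\nu_{p-1}$ is $q$-closed and of weight $p$, and so equals $q\nu_p$. With a suitable orientation, the four-form part of $e^G$ is $\Delta^{-2}\Qb^4d^4x$. Combining this with Sec.~3, \emph{every N=2 action takes the form}
\be\label{top}
I=\Delta^2\!\int\F(\mathbb F/\Delta)+\bs\Psi_{top},\qquad \Psi_{top}=\Delta^2\!\int\nu_4+\sum_{w\ne0}\frac{KI_w}{w},
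\ee
where the integral selects the four-form and $\Psi_{top}$ is gauge and translation invariant.

The first term is Witten's four-form observable associated with $\F$. For quadratic $\F$ it is the instanton term, which is a total derivative. All other couplings of the N=2 theory, including the terms (\ref{Ig}) that are not D-terms, affect only the gauge fermion.

If $I$ is Lorentz and $SU(2)_R$ invariant, then so is $\Psi_{top}$, provided $\xi$ is rotated together with the fields. The new fields (\ref{redef}) are isospin singlets, and the complexified isospin group acts transitively on the matrices $\xi$ with given $\Delta\ne0$. So (\ref{top}) is then a Lorentz scalar in the topological fields, and depends on the ghost only through powers of $\Delta$.

\section{Baulieu-Singer formulation of the general action}

The obstruction in Sec.~3 belongs to equivariant cohomology, that is, it requires the gauge fermion to be independent of $c$. This is the usual situation for the observables of TYM \cite{osb}. In the Baulieu-Singer formulation the requirement is dropped.

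Put $\mathbb A=A+c$, and make the standard invertible shifts $\eta'=\eta-[c,\bar\Phi]$ and $B'=B+f-\{c,\chi\}$. Without any truncation of the multiplet, $\bs$ becomes the operator of \cite{bs}:
\be
\begin{gathered}
(d+\bs)\mathbb A+\half[\mathbb A,\mathbb A]=\mathbb F,\qquad (d+\bs)\mathbb F+[\mathbb A,\mathbb F]=0,\\
\bs\bar\Phi=\eta',\qquad\bs\eta'=0,\qquad\bs\chi=B',\qquad\bs B'=0 .
\end{gathered}
\ee
Regard the degree $n$ part $\F_n$ of the prepotential as a symmetric $n$-linear form, and let $\mathbb F_u=u\mathbb F+\half(u^2-u)[\mathbb A,\mathbb A]$. The Chern-Simons transgression formula gives
$$
\F_n(\mathbb F)=(d+\bs)\,C_n,\qquad C_n=n\int_0^1du\ \F_n(\mathbb A,\mathbb F_u,\dots,\mathbb F_u).
$$
Inserting this in (\ref{top}), we find
\be
I=\bs\Big(\Psi_{top}+\sum_{n\ge3}\Delta^{2-n}\!\int C_n\Big).
\ee
Thus every N=2 action is exact under the Baulieu-Singer operator, up to a total derivative. By Sec.~3, a translation invariant gauge fermion must contain the Faddeev-Popov ghost precisely when the prepotential has a term of degree three or more.

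\end{document}
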